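\documentclass[12pt, oneside]{amsart}

\usepackage[margin=1.25in]{geometry}
\usepackage{setspace}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\title[Existence of jointly continuous utility]{Existence of jointly continuous utility\\without local compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\onehalfspacing

\begin{abstract}
We determine the metrizable spaces on which preferences that vary continuously with a parameter always have a utility function that is jointly continuous in the parameter and the alternative. The theorems of Mas-Colell (1977) and Levin (1983) require the space of alternatives to be locally compact, which excludes every infinite-dimensional normed space. We show that, for complete preferences, connectedness can replace local compactness. On any connected separable space, a family of complete preorders with a metrizable parameter has a jointly continuous utility if and only if its graph is closed. There are no further cases: a metrizable space has this property exactly when it is separable and either connected or locally compact. For incomplete preferences, local compactness is necessary. Our construction also allows the consumption set to vary and gives a parametric form of the theorem of Peleg (1970). As applications, we obtain a single continuous utility function for all continuous complete preferences on a separable Banach space, and we show that convergence of such preferences can always be realized by convergence of utilities.
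\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Economic models rarely involve just one preference relation. Tastes differ across consumers, and they change with beliefs, prices, and the actions of others. To work with utility functions in such a model, one needs to choose them so that nearby preferences receive nearby utilities. The classical existence theorems do not make this choice. \citet{Eilenberg1941} represents a continuous complete preference on a connected separable space, and \citet{Debreu1954,Debreu1964} does so on a second countable space, but both treat one preference at a time.

The problem of \textit{jointly continuous representation} asks for more. Given preferences $\succsim_t$ on a space $X$, indexed by a parameter $t$ in a space $T$, it seeks a continuous function $u:T\times X\to\R$ such that $u(t,\cdot)$ represents $\succsim_t$ for every $t$. For complete preferences there is an obvious necessary condition: the set of triples $(t,x,y)$ with $x\succsim_t y$ must be closed. The question is whether this condition suffices.

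The first answers concerned Euclidean commodity spaces. \citet{Kannai1970} and \citet{Hildenbrand1970} treated monotone preferences, and \citet{Neuefeind1972} and \citet{MountReiter1976} covered wider classes. \citet{MasColell1977} obtained a general theorem for locally compact second countable spaces of alternatives. \citet{Levin1983} established the result on these spaces for possibly incomplete preferences and any metrizable parameter space, and \citet{Back1986} allowed the consumption set to vary. \citet[Chapter~8]{BridgesMehta1995} give an account of this theory.

All of these results assume local compactness. They therefore do not apply to an infinite-dimensional normed space, the usual setting for consumption over an infinite horizon or under a continuum of states. Later work has gone in other directions. \citet{CaterinoEtAl2009} and \citet{CaterinoCeppitelli2015} extend Levin's theorem to submetrizable $k_\omega$-spaces, which are inductive limits of sequences of compact metric spaces, but the metrizable spaces in that class are again locally compact. \citet{OCallaghan2015} allows more general parameter spaces and obtains joint continuity for countable discrete sets of alternatives. \citet{JacksonMauldin1994} allow any Polish space of alternatives, with Borel rather than continuous dependence on the parameter. To our knowledge, it has remained open whether local compactness is needed for complete preferences, even for $X=\ell_2$ and $T=[0,1]$.

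We answer this question. Theorem~\ref{theorem:main} shows that, if $X$ is connected and separable and $T$ is metrizable, then every family of complete preorders with a closed graph has a jointly continuous representation. No compactness, metrizability, or linear structure is required of $X$, and no monotonicity, convexity, or nonsatiation is required of the preferences. The theorem also gives a necessary and sufficient condition when $T$ is an arbitrary topological space.

Theorem~\ref{theorem:classification} shows that this result and Levin's exhaust the possibilities among metrizable spaces. Closedness guarantees a jointly continuous representation of complete preferences if and only if $X$ is separable and either connected or locally compact. Thus Eilenberg's theorem remains true in the presence of a continuous parameter, while Debreu's does not. If the preferences may be incomplete, the guarantee holds if and only if $X$ is separable and locally compact.

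The main tool is a \textit{scale over the parameter space}. The usual construction of a continuous utility repeatedly inserts an intermediate alternative between two ranked ones. With a parameter, each insertion is valid only locally, and the neighborhoods of validity can shrink to a point. We instead average over all valid insertions, with weights that vary continuously with the parameter. The error then halves at every step, uniformly in the parameter and the alternative, so compactness is never needed. The same construction gives a parametric version of the theorem of \citet{Peleg1970} on incomplete preferences (Theorem~\ref{theorem:peleg}) and accommodates variable consumption sets (Theorem~\ref{theorem:variable}).

We give two applications. The first is a universal utility function, continuous in both the preference and the alternative, on any connected separable metric space (Proposition~\ref{proposition:universal}). The second shows that a convergent sequence of preferences on such a space has utilities that converge, uniformly on compact sets, to any prescribed continuous utility of the limit (Proposition~\ref{proposition:convergence}).

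Section~\ref{sec:preliminaries} fixes terminology, and Section~\ref{sec:representation} states the representation problem. Section~\ref{sec:scales} introduces scales. Section~\ref{sec:main} presents the four theorems, Section~\ref{sec:applications} gives the applications, and Section~\ref{sec:discussion} discusses the scope of the results. Proofs are collected in the Appendix.

\section{Preliminaries}
\label{sec:preliminaries}

A \textit{preorder} $\succsim$ on a set $X$ is a reflexive and transitive relation. We write $x\succ y$ if $x\succsim y$ but not $y\succsim x$, and $x\sim y$ if both hold. The preorder is \textit{complete} if any two alternatives are comparable. Transitivity implies
\begin{equation}
\label{eq:composition}
x\succ y\succsim z\quad\Longrightarrow\quad x\succ z.
\end{equation}
A \textit{jump} is a pair $x\succ y$ for which no $z$ satisfies $x\succ z\succ y$.

A function $v:X\to\R$ \textit{represents} $\succsim$ if $x\succsim y$ implies $v(x)\geq v(y)$ and $x\succ y$ implies $v(x)>v(y)$. This is the notion of \citet{Richter1966} and \citet{Peleg1970}. For a complete preorder it says that $v$ is a \textit{utility function}: $x\succsim y$ if and only if $v(x)\geq v(y)$.

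A complete preorder on a topological space is \textit{continuous} if the sets $\{z\mid z\succsim x\}$ and $\{z\mid x\succsim z\}$ are closed for every $x$. Equivalently, it is a closed subset of $X\times X$.\footnote{Suppose these sets are closed and $x\succ y$. If $x\succ z\succ y$, then $\{x'\mid x'\succ z\}\times\{y'\mid z\succ y'\}$ is a neighborhood of $(x,y)$ consisting of strictly ranked pairs. If $(x,y)$ is a jump, then $\{x'\mid x'\succ y\}\times\{y'\mid x\succ y'\}$ is one.} It is \textit{locally nonsatiated} if every neighborhood of every $x$ contains some $z\succ x$.

A \textit{cozero set} in a space $T$ is a set of the form $\{t\mid\omega(t)>0\}$ with $\omega:T\to[0,1]$ continuous. We call $T$ \textit{perfectly normal} if all its open sets are cozero sets. Every metrizable space is perfectly normal. A space is \textit{separable} if it has a countable dense subset. No separation axioms are assumed unless stated. We write $\overline{A}$ for the closure of $A$ and $\one_A$ for its indicator function, and we let $\N=\{1,2,\ldots\}$.

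\section{Jointly continuous representation}
\label{sec:representation}

\subsection{Definition and basic properties}

Let $T$ and $X$ be nonempty topological spaces. A \textit{family of preorders} on $X$ assigns a preorder $\succsim_t$ on $X$ to each $t\in T$. The family is \textit{closed} if its graph $\{(t,x,y)\mid x\succsim_t y\}$ is closed in $T\times X\times X$. For complete preorders, this is the same as requiring that $\{(t,x,y)\mid x\succ_t y\}$ be open. The \textit{comparison sets} of the family are
\[
T(x,y):=\{t\in T\mid x\succ_t y\},\qquad x,y\in X.
\]

\begin{definition}[Jointly continuous representation]
A \textit{jointly continuous representation} of $(\succsim_t)_{t\in T}$ is a continuous function $u:T\times X\to\R$ such that $u(t,\cdot)$ represents $\succsim_t$ for every $t\in T$.
\end{definition}

\begin{lemma}
\label{lemma:necessity}
If a family of complete preorders has a jointly continuous representation, then it is closed and its comparison sets are cozero sets.
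\end{lemma}

The comparison sets of a closed family of complete preorders are open. Hence the second condition follows from the first when $T$ is perfectly normal. It follows for no other parameter space, as the next example shows. The relevance of perfect normality to parametric representation was identified by \citet{OCallaghan2015}.

\begin{example}
\label{example:collapse}
Let $X=[0,1]$ and let $O\subseteq T$ be open. Let $\succsim_t$ be the usual order for $t\in O$ and total indifference for $t\notin O$. This family is closed, and $T(1,0)=O$. By Lemma~\ref{lemma:necessity}, it has no jointly continuous representation unless $O$ is a cozero set.
\end{example}

The example also shows why one cannot simply take the measure of the set of worse alternatives as the utility. With Lebesgue measure, this gives $x$ for $t\in O$ and $0$ for $t\notin O$, which is discontinuous over the boundary of $O$.

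\subsection{Interposing sets}

Our construction draws intermediate alternatives from a single countable set.

\begin{definition}[Interposing set]
A nonempty set $Z\subseteq X$ is \textit{interposing} for $(\succsim_t)_{t\in T}$ if, whenever $x\succ_t y$, some $z\in Z$ satisfies $x\succ_t z\succ_t y$.
\end{definition}

\begin{lemma}
\label{lemma:interposing}
A closed family of complete preorders on $X$ has a countable interposing set in each of the following cases:
\begin{enumerate}[(i)]
\item $X$ is connected and separable;
\item $X$ is separable and every $\succsim_t$ is locally nonsatiated;
\item $X$ is path connected, and there is a countable $D\subseteq X$ such that, for all $t$ and $x$, some $a,b\in D$ satisfy $a\succsim_t x\succsim_t b$.
\end{enumerate}
\end{lemma}

The arguments are standard. Case~(i) goes back to \citet{Eilenberg1941}, and case~(iii) is the countable boundedness condition of \citet{Monteiro1987}, imposed uniformly in $t$. What matters here is that the resulting set does not depend on the parameter.

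\section{Scales over a parameter space}
\label{sec:scales}

Urysohn's method builds a continuous function from a chain of open sets, each containing the closures of those before it. Its order-theoretic form is due to \citet{Nachbin1965}, and \citet{Peleg1970} and \citet{Herden1989} use it to construct utility functions. We need a version in which the order of the sets changes with the parameter.

Let $E$ be a topological space and let $p:E\to T$ be continuous. In our applications $E$ is $T\times X$ or a subspace of it, and $p$ is the projection. Closures are taken in $E$, not within a fiber $p^{-1}(t)$.

\begin{definition}[Scale]
\label{def:scale}
A \textit{scale over} $T$ consists of open sets $G_i\subseteq E$ and cozero sets $W_{ij}\subseteq T$, for $i,j\in\N$, such that
\begin{enumerate}
\item[(S1)] $\overline{G_i}\cap p^{-1}(W_{ij})\subseteq G_j$;
\item[(S2)] $W_{ij}\subseteq\bigcup_{k\in\N}(W_{ik}\cap W_{kj})$.
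\end{enumerate}
\end{definition}

By (S1), the set $G_i$ lies well inside $G_j$ at the parameters in $W_{ij}$. By (S2), at each such parameter a third set fits between them. That third set may depend on the parameter.

\begin{proposition}
\label{proposition:scale}
For every scale over $T$ there is a continuous function $u:E\to[0,1]$ with the following properties. Suppose that $p(e)=p(e')=t$ and that every $G_k$ containing $e$ also contains $e'$. Then:
\begin{enumerate}[(i)]
\item $u(e)\geq u(e')$;
\item $u(e)>u(e')$ if there are $i,j$ with $t\in W_{ij}$, $e'\in G_i$, and $e\notin\overline{G_j}$.
\end{enumerate}
\end{proposition}

The proof constructs, over each $W_{ij}$, a function $f_{ij}$ that rises from $0$ on $G_i$ to $1$ outside $\overline{G_j}$. These functions solve a system of the form
\[
f_{ij}=\sum_k(\lambda_{ijk}\circ p)\,\frac{f_{ik}+f_{kj}}{2},
\]
where the weights $\lambda_{ijk}(t)$ form a probability distribution over the indices $k$ that fit between $i$ and $j$ at $t$. Iterating the system from below gives lower semicontinuous approximations, and iterating it from above gives upper semicontinuous ones. After $r$ steps they differ by at most $2^{1-r}$, so their common limit is continuous.

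\section{Main result}
\label{sec:main}

On a connected separable space, the necessary conditions of Lemma~\ref{lemma:necessity} are sufficient.

\begin{theorem}
\label{theorem:main}
Let $X$ be a connected separable space and let $T$ be any topological space. A family $(\succsim_t)_{t\in T}$ of complete preorders on $X$ has a jointly continuous representation if and only if it is closed and its comparison sets are cozero sets. In particular, if $T$ is metrizable, or just perfectly normal, the family has such a representation if and only if it is closed. The representation can be chosen with values in $[0,1]$.
\end{theorem}

The theorem applies to every convex subset of a separable normed space, such as $\ell_q$ or $L_q[0,1]$ with $1\leq q<\infty$, or $C[0,1]$. It also applies to the space of lotteries over a separable metric space, with the topology of weak convergence. Indifference classes may have interior, and they may split or merge as the parameter moves.

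\subsection{Interposition and order-denseness}

Connectedness and separability enter only through Lemma~\ref{lemma:interposing}. The underlying statement is an order-denseness criterion that places no condition on $X$.

\begin{proposition}
\label{proposition:density}
Let $(\succsim_t)_{t\in T}$ be a family of complete preorders on a topological space $X$.
\begin{enumerate}[(i)]
\item If the family is closed, its comparison sets are cozero sets, and it has a countable interposing set, then it has a jointly continuous representation with values in $[0,1]$.
\item Suppose that $T$ is separable and metrizable and that no $\succsim_t$ has a jump. Then the family has a jointly continuous representation if and only if it is closed and has a countable interposing set.
\end{enumerate}
\end{proposition}

The other two cases of Lemma~\ref{lemma:interposing} now cover some disconnected spaces and some nonseparable ones.

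\begin{corollary}
\label{corollary:other}
Let $T$ be perfectly normal. A closed family of complete preorders has a jointly continuous representation in cases (ii) and (iii) of Lemma~\ref{lemma:interposing}.
\end{corollary}

For instance, case~(iii) holds for weakly monotone preferences on the positive cone of $L_\infty[0,1]$ with the norm topology, with $D$ the set of nonnegative integer constants.

\subsection{The role of connectedness}

For a single preference, Debreu's theorem makes connectedness unnecessary on a separable metrizable space. With a parameter, it can be dropped only when the space is locally compact.

\begin{theorem}
\label{theorem:classification}
Let $X$ be a nonempty metrizable space.
\begin{enumerate}[(i)]
\item Every closed family of complete preorders on $X$ with a metrizable parameter space has a jointly continuous representation if and only if $X$ is separable and either connected or locally compact.
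\item Every closed family of preorders on $X$ with a metrizable parameter space has a jointly continuous representation if and only if $X$ is separable and locally compact.
\end{enumerate}
In both parts, when the condition on $X$ fails there is a counterexample with $T=[0,1]$. If $X$ is separable, the counterexample can be chosen so that each of its preorders has a continuous representation.
\end{theorem}

The counterexample in part~(i) starts from a preference with two indifference classes, each open and closed. The lower class contains a point $x_*$ with no compact neighborhood. Along a sequence of parameters tending to $0$, alternatives ever closer to $x_*$ are made indifferent to alternatives whose utility must be nearly that of the upper class. The alternatives near $x_*$ always remain strictly worse than the upper class, so the family is closed. Yet any jointly continuous utility must assign the two classes the same value in the limit. An alternative ranked strictly between the classes would prevent this, and connectedness supplies one.

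In economic terms, closedness suffices on $\R^n$, on $\R^n\times\{0,1\}$, and on $\ell_2$, but not on $\ell_2\times\{0,1\}$. One indivisible good, added to infinitely many divisible ones, is enough to cause the failure. By Corollary~\ref{corollary:other}, local nonsatiation repairs it.

\subsection{Incomplete preferences}

By Theorem~\ref{theorem:classification}(ii), closedness does not suffice for incomplete preferences on an infinite-dimensional normed space. The following conditions do. For $z\in X$, put
\[
L(z):=\{(t,x)\in T\times X\mid z\succ_t x\}.
\]

\begin{theorem}
\label{theorem:peleg}
Let $T$ and $X$ be topological spaces, and let $(\succsim_t)_{t\in T}$ be a family of preorders on $X$ with a countable interposing set $Z$. Suppose that, for all $z,z'\in Z$:
\begin{enumerate}[(i)]
\item $L(z)$ is open;
\item if $z\succ_t z'$ and $(t,x)\in\overline{L(z')}$, then $z\succ_t x$;
\item $T(z,z')$ is a cozero set.
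\end{enumerate}
Then the family has a jointly continuous representation with values in $[0,1]$.
\end{theorem}

Condition~(iii) follows from~(i) when $T$ is perfectly normal. Condition~(ii) is a parametric form of what \citet{Peleg1970} calls spaciousness, and Peleg's theorem is recovered when $T$ is a single point.

\subsection{Variable consumption sets}

Now let $\succsim_t$ be a complete preorder on a nonempty set $B_t\subseteq X$, and give
\[
E:=\{(t,x)\in T\times X\mid x\in B_t\}
\]
the subspace topology. The correspondence $t\mapsto B_t$ is \textit{lower hemicontinuous} if $\{t\mid B_t\cap U\neq\emptyset\}$ is open for every open $U\subseteq X$. The family is \textit{relatively closed} if its graph is closed in $\{(t,x,y)\mid x,y\in B_t\}$.

\begin{theorem}
\label{theorem:variable}
Let $T$ be perfectly normal, let $X$ be second countable, and let $t\mapsto B_t$ be lower hemicontinuous. Let $(\succsim_t)_{t\in T}$ be a relatively closed family of complete preorders on the sets $B_t$. Suppose that no $\succsim_t$ has a jump, as is the case if every $B_t$ is connected. Then there is a continuous $u:E\to[0,1]$ such that $u(t,\cdot)$ represents $\succsim_t$ for every $t$.
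\end{theorem}

The sets $B_t$ need not be closed or convex, and the correspondence need not have continuous selections. In the proof, basic open sets take the place of the interposed alternatives.

\subsection{Relation to existing results}
\label{sec:existing}

The proofs of Theorems~\ref{theorem:main}, \ref{theorem:peleg}, and~\ref{theorem:variable} use no earlier representation theorem. The proof of Theorem~\ref{theorem:classification} uses the following two.
\begin{enumerate}
\item[(L)] If $T$ is metrizable and $X$ is separable, metrizable, and locally compact, then every closed family of preorders on $X$ indexed by $T$ has a jointly continuous representation (\citealp{Levin1983}; see also \citealp[Chapter~8]{BridgesMehta1995}).
\item[(EH)] Every nonseparable metric space carries a continuous complete preorder with no utility function \citep{EstevezHerves1995}.
\end{enumerate}
These settle the locally compact case and the nonseparable case. Our contribution to Theorem~\ref{theorem:classification} is to settle every separable space that is not locally compact. A related classification problem without parameters, concerning continuous multi-utility representations of a single closed preorder, is studied by \citet{BosiHerden2016}.

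\section{Applications}
\label{sec:applications}

\subsection{A universal utility function}

In \citet{MasColell1977} and \citet{Back1986}, the parameter is the preference itself. Our results can be put in the same form.

Let $(X,d)$ be a separable metric space, and give $X\times X$ the maximum metric. Let $\mathcal{P}$ be the set of nonempty closed relations ${\succsim}\subseteq X\times X$ that are complete preorders without jumps on some set $B(\succsim)\subseteq X$. It contains every continuous complete preorder on a nonempty closed connected subset of $X$. The \textit{Wijsman topology} on $\mathcal{P}$ is the weakest one that makes ${\succsim}\mapsto\dist((x,y),\succsim)$ continuous for all $x,y\in X$. It is coarser than the topology of the Hausdorff distance, and for $X=\R^n$ it is the usual topology of closed convergence \citep{Beer1993}.

\begin{proposition}
\label{proposition:universal}
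Give $\mathcal{P}$ the Wijsman topology. There is a continuous function $U:\mathcal{P}\times X\to[0,1]$ such that, for every ${\succsim}\in\mathcal{P}$, the restriction of $U(\succsim,\cdot)$ to $B(\succsim)$ is a utility function for $\succsim$.
\end{proposition}

\subsection{Convergence of preferences}

Consider two conditions on preorders $\succsim,\succsim_1,\succsim_2,\ldots$ on a metrizable space:
\begin{enumerate}
\item[(C1)] if $n_k\to\infty$, $x_k\to x$, $y_k\to y$, and $x_k\succsim_{n_k}y_k$ for all $k$, then $x\succsim y$;
\item[(C2)] if $x\succsim y$, then there are $x_n\to x$ and $y_n\to y$ with $x_n\succsim_n y_n$ for all $n$.
\end{enumerate}
Together they define \textit{closed convergence} of $\succsim_n$ to $\succsim$. The first alone characterizes convergence of utilities.

\begin{proposition}
\label{proposition:convergence}
Let $\succsim,\succsim_1,\succsim_2,\ldots$ be continuous complete preorders on a connected separable metrizable space, and let $v$ be any continuous utility function for $\succsim$. Then \textup{(C1)} holds if and only if there are continuous utility functions $v_n$ for $\succsim_n$ that converge to $v$ uniformly on compact sets.
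\end{proposition}

Here the utilities are chosen for a given sequence. In infinite dimensions no single choice serves all sequences, so closed convergence cannot replace the Wijsman topology in Proposition~\ref{proposition:universal}.

\begin{proposition}
\label{proposition:no_universal}
Let $X$ be a nonempty separable metrizable space in which no point has a compact neighborhood. It is impossible to assign a utility function $U(\succsim,\cdot)$ to each continuous complete preorder on $X$ so that closed convergence of $\succsim_n$ to $\succsim$ always implies pointwise convergence of $U(\succsim_n,\cdot)$ to $U(\succsim,\cdot)$.
\end{proposition}

\section{Discussion}
\label{sec:discussion}

Suppose that $X$ is separable, $T$ is metrizable, and preferences are complete. Our results show that a closed family can then fail to have a jointly continuous representation only because of jumps: without them, any countable dense set is interposing and Proposition~\ref{proposition:density} applies. In this setting, local compactness is needed only to control jumps. Connected consumption sets and local nonsatiation each rule jumps out, and most models of consumer choice assume at least one of the two.

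Continuous dependence on the parameter also behaves differently from measurable dependence. By the theorem of \citet{JacksonMauldin1994}, a Borel family of continuous complete preorders on any Polish space has a jointly Borel utility that is continuous in the alternative. Theorem~\ref{theorem:classification} shows that the continuous counterpart fails on every Polish space that is neither connected nor locally compact.

Theorem~\ref{theorem:classification} classifies spaces rather than families. On a space that is neither connected nor locally compact, some closed families with jumps are representable and others are not, and we do not give a criterion that distinguishes them. Nor does the construction address smoothness or concavity of the utility.

\appendix

\section{Proofs}

We prove Theorem~\ref{theorem:peleg} and Proposition~\ref{proposition:density} before Theorem~\ref{theorem:main}, which follows from them.

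\begin{proof}[Proof of Lemma~\ref{lemma:necessity}]
Let $u$ be a jointly continuous representation. By completeness, the graph of the family is $\{(t,x,y)\mid u(t,x)\geq u(t,y)\}$, which is closed. Also, $T(x,y)$ is the set where the continuous function $\min\{1,\max\{0,u(\cdot,x)-u(\cdot,y)\}\}$ is positive.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:interposing}]
Suppose $x\succ_t y$. The sets $\{z\mid z\succsim_t x\}$ and $\{z\mid y\succsim_t z\}$ are closed and disjoint. By completeness, the complement of their union is the open set
\[
J:=\{z\mid x\succ_t z\succ_t y\}.
\]
A connected set $S$ that meets both closed sets must meet $J$, and then every dense subset of $S$ meets $J$.

In case~(i), take $S=X$. Any countable dense subset of $X$ is then interposing.

In case~(ii), the open neighborhood $\{z\mid x\succ_t z\}$ of $y$ contains some $z\succ_t y$. So $J$ is nonempty, and again any countable dense subset of $X$ is interposing.

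In case~(iii), join a fixed point of $X$ to each point of $D$ by a path, and let $S$ be the union of these countably many paths. Then $S$ is connected and separable. It contains $D$, so it meets both closed sets for every choice of $t$, $x$, and $y$. Any countable dense subset of $S$ is interposing.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:scale}]
Choose continuous $\omega_{ij}:T\to[0,1]$ with $W_{ij}=\{t\mid\omega_{ij}(t)>0\}$, and let $E_{ij}:=p^{-1}(W_{ij})$, an open subset of $E$.

\textbf{Step 1.} \emph{An averaging operator.}

For $t\in W_{ij}$ and $k\in\N$, put
\[
\lambda_{ijk}(t):=\frac{2^{-k}\,\omega_{ik}(t)\,\omega_{kj}(t)}{\sum_{l\in\N}2^{-l}\,\omega_{il}(t)\,\omega_{lj}(t)}.
\]
The denominator is continuous by uniform convergence, and it is positive on $W_{ij}$ by (S2). Thus the functions $\lambda_{ijk}$ are continuous and nonnegative on $W_{ij}$, and their sum over $k$ is $1$. Moreover, $\lambda_{ijk}(t)>0$ only if $t\in W_{ik}\cap W_{kj}$.

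An \textit{array} is a collection $h=(h_{ij})_{i,j\in\N}$ of functions $h_{ij}:E_{ij}\to[0,1]$. Given an array $h$, define an array $Mh$ by
\[
(Mh)_{ij}(e):=\sum_{k}\lambda_{ijk}(p(e))\,\frac{h_{ik}(e)+h_{kj}(e)}{2},\qquad e\in E_{ij},
\]
where terms with zero weight are read as $0$. The remaining terms are defined, because a positive weight implies $e\in E_{ik}\cap E_{kj}$. The operator $M$ preserves pointwise inequalities between arrays, and $M(1-h)=1-Mh$.

Suppose all entries of $h$ are lower semicontinuous. The $k$-th term in $(Mh)_{ij}$ is nonnegative and lower semicontinuous on the open subset of $E_{ij}$ where its weight is positive, and it vanishes elsewhere. It is therefore lower semicontinuous on $E_{ij}$. A countable sum of nonnegative lower semicontinuous functions is lower semicontinuous, so all entries of $Mh$ are lower semicontinuous. Since $M(1-h)=1-Mh$, the operator also preserves upper semicontinuity.

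\textbf{Step 2.} \emph{Approximation from both sides.}

Define arrays by
\[
a^0_{ij}:=1-\one_{\overline{G_j}},\qquad b^0_{ij}:=1-\one_{G_i},\qquad a^{r+1}:=Ma^r,\qquad b^{r+1}:=Mb^r.
\]
By Step~1, the entries of every $a^r$ are lower semicontinuous and those of every $b^r$ are upper semicontinuous. By (S1), $a^0\leq b^0$.

If $e\in E_{ij}$ and $\lambda_{ijk}(p(e))>0$, then (S1) for the pairs $(i,k)$ and $(k,j)$ gives
\[
\one_{G_i}(e)\leq\one_{G_k}(e)\qquad\text{and}\qquad\one_{\overline{G_k}}(e)\leq\one_{\overline{G_j}}(e).
\]
Hence $a^0_{ik}(e)\geq a^0_{kj}(e)=a^0_{ij}(e)$ and $b^0_{kj}(e)\leq b^0_{ik}(e)=b^0_{ij}(e)$. Averaging gives $a^1\geq a^0$ and $b^1\leq b^0$. Since $M$ preserves inequalities,
\[
a^r\leq a^{r+1}\leq b^{r+1}\leq b^r\qquad\text{for all }r\geq0.
\]

\textbf{Step 3.} \emph{The approximations have a common limit.}

Put $\theta_i:=\one_{G_i}+\one_{\overline{G_i}}$. We claim that, for all $r$, $i$, and $j$,
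\begin{equation}
\label{eq:halving}
b^r_{ij}-a^r_{ij}\leq2^{-r}(\theta_j-\theta_i)\qquad\text{on }E_{ij}.
\end{equation}
For $r=0$, the right side minus the left side equals $\one_{G_j}-\one_{\overline{G_i}}$, which is nonnegative on $E_{ij}$ by (S1). If \eqref{eq:halving} holds for $r$ and all pairs of indices, then on $E_{ij}$
\[
b^{r+1}_{ij}-a^{r+1}_{ij}\leq\sum_k(\lambda_{ijk}\circ p)\,\frac{2^{-r}(\theta_k-\theta_i)+2^{-r}(\theta_j-\theta_k)}{2}=2^{-r-1}(\theta_j-\theta_i).
\]
This proves the claim. As $\theta_j-\theta_i\leq2$, we may define
\[
f_{ij}:=\sup_r a^r_{ij}=\inf_r b^r_{ij}.
\]
The first expression is lower semicontinuous and the second is upper semicontinuous, so $f_{ij}:E_{ij}\to[0,1]$ is continuous. Since $a^0_{ij}\leq f_{ij}\leq b^0_{ij}$,
\begin{equation}
\label{eq:boundary}
f_{ij}=0\ \text{ on }E_{ij}\cap G_i,\qquad f_{ij}=1\ \text{ on }E_{ij}\setminus\overline{G_j}.
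\end{equation}

\textbf{Step 4.} \emph{The function $u$.}

Let $g_{ij}:=(\omega_{ij}\circ p)f_{ij}$ on $E_{ij}$ and $g_{ij}:=0$ elsewhere. This function is continuous on the open set $E_{ij}$. It is also continuous at every other point of $E$, because $0\leq g_{ij}\leq\omega_{ij}\circ p$ and the upper bound vanishes there. Hence
\[
u:=\sum_{i,j\in\N}2^{-i-j}g_{ij}
\]
is a continuous function from $E$ to $[0,1]$.

Let $e$, $e'$, and $t$ be as in the statement. Then $b^0_{ij}(e)\geq b^0_{ij}(e')$ for all $i,j$ with $t\in W_{ij}$. The weights in $M$ are the same at $e$ and $e'$, so by induction these inequalities hold for every $b^r$. In the limit, $f_{ij}(e)\geq f_{ij}(e')$ whenever $t\in W_{ij}$. Thus $g_{ij}(e)\geq g_{ij}(e')$ for all $i,j$, which proves~(i). If $i,j$ are as in~(ii), then \eqref{eq:boundary} gives $g_{ij}(e)=\omega_{ij}(t)>0=g_{ij}(e')$, and so $u(e)>u(e')$.
\end{proof}

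\begin{proof}[Proof of Theorem~\ref{theorem:peleg}]
Write $Z=\{z_i\mid i\in\N\}$, allowing repetitions. Let $E:=T\times X$, let $p$ be the projection, and put
\[
G_i:=L(z_i),\qquad W_{ij}:=T(z_j,z_i).
\]
The sets $G_i$ are open by~(i), and the sets $W_{ij}$ are cozero by~(iii). Condition~(ii) is (S1). If $z_j\succ_t z_i$, then $z_j\succ_t z_k\succ_t z_i$ for some $k$, which is (S2). Let $u$ be given by Proposition~\ref{proposition:scale}.

If $x\succsim_t y$, then by \eqref{eq:composition} every $G_k$ containing $(t,x)$ contains $(t,y)$. Hence $u(t,x)\geq u(t,y)$. If $x\succ_t y$, interposing three times gives
\[
x\succ_t z_l\succ_t z_j\succ_t z_i\succ_t y.
\]
Then $t\in W_{ij}$ and $(t,y)\in G_i$. Also $(t,x)\notin\overline{G_j}$, since otherwise~(ii) would give $z_l\succ_t x$. Therefore $u(t,x)>u(t,y)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:density}]
\textbf{Part (i).} We check the conditions of Theorem~\ref{theorem:peleg}. Since the family is closed and the preorders are complete, every $L(z)$ is open. The set $\{(t,x)\mid z'\succsim_t x\}$ is closed and contains $L(z')$. So if $z\succ_t z'$ and $(t,x)\in\overline{L(z')}$, then $z\succ_t z'\succsim_t x$, and $z\succ_t x$ by \eqref{eq:composition}. The third condition holds by assumption.

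\textbf{Part (ii).} Sufficiency follows from part~(i), because $T$ is perfectly normal. Conversely, let $u$ be a jointly continuous representation. The family is closed by Lemma~\ref{lemma:necessity}. For rationals $q<q'$ and $z\in X$, consider the open set
\[
O(z,q,q'):=\{t\mid q<u(t,z)<q'\}.
\]
Since $T$ is second countable, there is a nonempty countable $Z_{q,q'}\subseteq X$ with
\[
\bigcup_{z\in Z_{q,q'}}O(z,q,q')=\bigcup_{z\in X}O(z,q,q').
\]
Let $Z$ be the union of the sets $Z_{q,q'}$. If $x\succ_t y$, choose $w$ with $x\succ_t w\succ_t y$, and then rationals with $u(t,y)<q<u(t,w)<q'<u(t,x)$. Some $z\in Z_{q,q'}$ satisfies $q<u(t,z)<q'$. Since $u(t,\cdot)$ is a utility function, $x\succ_t z\succ_t y$. Thus $Z$ is interposing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main} and Corollary~\ref{corollary:other}]
Necessity in the theorem is Lemma~\ref{lemma:necessity}. Sufficiency follows from Lemma~\ref{lemma:interposing}(i) and Proposition~\ref{proposition:density}(i). If $T$ is perfectly normal, the comparison sets of a closed family of complete preorders are open and hence cozero. This gives the second assertion of the theorem and, with the other cases of Lemma~\ref{lemma:interposing}, the corollary.
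\end{proof}

The negative results use two elementary facts about a metric space $(X,d)$. First, if $x_*$ has no compact neighborhood, then every closed ball of positive radius around $x_*$ contains a sequence with no cluster point in $X$. Indeed, such a ball is closed and not sequentially compact. Second, if $(y_k)$ has no cluster point, then each $x\in X$ has a neighborhood that meets only finitely many of the balls $\{x'\mid d(x',y_k)<1/k\}$. Indeed, $d(x,y_k)$ is bounded away from zero for large $k$.

\begin{proof}[Proof of Theorem~\ref{theorem:classification}]
Sufficiency follows from Theorem~\ref{theorem:main} and (L). If $X$ is not separable, the constant family on $[0,1]$ given by the preorder in (EH) is closed and has no representation. It is a counterexample for both parts.

It remains to treat a space $X$ with a point $x_*$ that has no compact neighborhood. We must construct a counterexample with preorders, and one with complete preorders if $X$ is disconnected. Fix a compatible metric $d$.

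\textbf{Step 1.} \emph{A common configuration.}

Fix $\rho>0$ and a point $a\neq x_*$. Choose a sequence $(w_m)_{m\in\N}$ with no cluster point such that $d(w_m,x_*)\leq\rho$. For each $m$, choose a sequence $(z_{mk})_{k\in\N}$ with no cluster point such that $d(z_{mk},x_*)\leq\rho/m$.

Let $T:=[0,1]$ and $I_m:=[1/(m+1),1/m]$, and let $t_m$ be the midpoint of $I_m$. Choose distinct points $t_{mk}\neq t_m$ in the interior of $I_m$ with $t_{mk}\to t_m$ as $k\to\infty$.

We claim that a family of preorders has no jointly continuous representation if it satisfies
\begin{equation}
\label{eq:obstruction}
z_{mk}\succsim_{t_{mk}}w_m,\qquad w_m\succsim_{t_m}a,\qquad a\succ_0x_*\qquad\text{for all }m,k.
\end{equation}
Suppose $u$ is one, and let $\varepsilon>0$. By continuity at $(0,x_*)$, for all sufficiently large $m$ we have $u(t_{mk},z_{mk})\leq u(0,x_*)+\varepsilon$ for every $k$. For such $m$,
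\[
u(t_m,a)\leq u(t_m,w_m)=\lim_{k\to\infty}u(t_{mk},w_m)\leq\sup_k u(t_{mk},z_{mk})\leq u(0,x_*)+\varepsilon.
\]
Letting $m\to\infty$ and then $\varepsilon\to0$ gives $u(0,a)\leq u(0,x_*)$. This contradicts $a\succ_0x_*$.

\textbf{Step 2.} \emph{Preorders.}

Let $\succsim_t$ be the equality relation, together with the pair $(z_{mk},w_m)$ if $t=t_{mk}$, the pair $(w_m,a)$ if $t=t_m$, and the pair $(a,x_*)$ if $t=0$. Each $\succsim_t$ contains at most one pair $(x,y)$ with $x\neq y$. It is therefore a preorder, represented by the continuous function $d(\cdot,y)$, or by a constant if there is no such pair. Condition \eqref{eq:obstruction} holds.

The graph of the family is the union of the closed set $\{(t,x,x)\mid t\in T,\ x\in X\}$ with the set of triples
\[
(t_{mk},z_{mk},w_m),\qquad(t_m,w_m,a),\qquad(0,a,x_*).
\]
No sequence of distinct such triples converges. If $m$ is unbounded along the sequence, convergence would give $(w_m)$ a cluster point. If $m$ is bounded, it would give some $(z_{mk})_k$ a cluster point. Hence the family is closed, and part~(ii) is proved.

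\textbf{Step 3.} \emph{Complete preorders.}

Suppose $X$ is the disjoint union of nonempty open sets $X_0$ and $X_1$, labeled so that $x_*\in X_0$. In Step~1, take $a\in X_1$, and take $\rho$ so small that all $w_m$ and $z_{mk}$ lie in $X_0$.

Let $\alpha:(0,1]\to[0,1]$ equal $0$ at the endpoints of each $I_m$, equal $1$ at $t_m$, and be affine on each half of $I_m$. Put
\begin{gather*}
\beta_m(x):=\max\{0,1-m\,d(x,w_m)\},\qquad\beta_{mk}(x):=\max\{0,1-k\,d(x,z_{mk})\},\\
\gamma_{mk}(t):=\min\left\{1,\frac{|t-t_m|}{|t_{mk}-t_m|}\right\},
\end{gather*}
and define $v:T\times X\to[0,1]$ by
\[
v(t,x):=
\begin{cases}
1 & x\in X_1,\\
0 & x\in X_0,\ t=0,\\
\alpha(t)\max\left\{\beta_m(x),\ \sup_k\gamma_{mk}(t)\beta_{mk}(x)\right\} & x\in X_0,\ t\in I_m.
\end{cases}
\]
The formulas agree at the common endpoints of the intervals, where $\alpha$ vanishes. For fixed $m$, only finitely many $\beta_{mk}$ are nonzero near any given point, so $v$ is continuous on $I_m\times X$. The intervals $I_m$ form a locally finite closed cover of $(0,1]$, so $v$ is continuous on $(0,1]\times X$. The function $v(0,\cdot)$ is also continuous.

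Let $\succsim_t$ be the complete preorder with utility function $v(t,\cdot)$. Condition \eqref{eq:obstruction} holds, because
\[
v(t_{mk},z_{mk})=\alpha(t_{mk})=v(t_{mk},w_m),\qquad v(t_m,w_m)=1=v(t_m,a),
\]
and $v(0,a)=1>0=v(0,x_*)$.

It remains to show that $P:=\{(t,x,y)\mid v(t,x)>v(t,y)\}$ is open. Its points with $t>0$ are interior points by the continuity of $v$ there. Its points with $t=0$ are those with $x\in X_1$ and $y\in X_0$. For $y\in X_0$, the equality $v(t,y)=1$ requires $\alpha(t)=1$, so that $t=t_m$ for some $m$. Since $\gamma_{mk}(t_m)=0$, it then requires $y=w_m$. The set $F:=\{(t_m,w_m)\mid m\in\N\}$ is closed, because $(w_m)$ has no cluster point. Therefore
\[
\{(t,x,y)\mid x\in X_1,\ y\in X_0,\ (t,y)\notin F\}
\]
is an open subset of $P$ containing all points of $P$ with $t=0$. Hence the family is closed, and part~(i) is proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:variable}]
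If $B_t$ is connected, the first paragraph of the proof of Lemma~\ref{lemma:interposing} shows that $\succsim_t$ has no jump.

Let $p:E\to T$ be the projection. It is an open map by lower hemicontinuity. Relative closedness, completeness, and lower hemicontinuity give the following property.
\begin{enumerate}
\item[($*$)] If $x\succ_t y$, there are open sets $N\ni t$, $U\ni x$, and $V\ni y$ such that, for every $s\in N$, the sets $U\cap B_s$ and $V\cap B_s$ are nonempty and $x'\succ_s y'$ for all $x'\in U\cap B_s$ and $y'\in V\cap B_s$.
\end{enumerate}
The three sets can be chosen inside any prescribed neighborhoods, by first shrinking $U$ and $V$ and then $N$.

Let $\{U_i\mid i\in\N\}$ be a base for $X$, and put
\[
G_i:=\{(t,y)\in E\mid z\succ_t y\text{ for some }z\in U_i\cap B_t\}.
\]
Applying ($*$) to $z\succ_t y$ with $U\subseteq U_i$ shows that $G_i$ is open in $E$. By \eqref{eq:composition},
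\begin{equation}
\label{eq:decreasing}
(t,x)\in G_i\text{ and }x\succsim_t y\quad\Longrightarrow\quad(t,y)\in G_i.
\end{equation}

\textbf{Step 1.} \emph{If $(t,x)\in\overline{G_i}$ and $x\succ_t y$, then $(t,y)\in\overline{G_i}$.}

Take $N$, $U$, and $V$ as in ($*$), with $(N\times V)\cap E$ inside a given neighborhood of $(t,y)$. There is a point $(s,x')\in G_i\cap(N\times U)$. Choose $y'\in V\cap B_s$. Then $x'\succ_s y'$, so $(s,y')\in G_i$ by \eqref{eq:decreasing}. Thus the given neighborhood meets $G_i$.

\textbf{Step 2.} \emph{If $x\succ_t y$, then $(t,y)\in G_k$ and $(t,x)\notin\overline{G_k}$ for some $k$.}

Choose $z\in B_t$ with $x\succ_t z\succ_t y$. Apply ($*$) to $x\succ_t z$, and choose $k$ with $z\in U_k\subseteq V$. Then $(t,y)\in G_k$. If $(s,x')\in(N\times U)\cap E$, then $x'\succ_s z'$ for all $z'\in U_k\cap B_s$, so $(s,x')\notin G_k$. Hence $(t,x)\notin\overline{G_k}$.

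\textbf{Step 3.} \emph{The sets $G_i$ and $W_{ij}:=p(G_j\setminus\overline{G_i})$ form a scale.}

Each $W_{ij}$ is open, hence cozero. Let $t\in W_{ij}$, and fix $(t,y)\in G_j\setminus\overline{G_i}$.

If $(t,x)\in\overline{G_i}$, then Step~1 rules out $x\succ_t y$. So $y\succsim_t x$, and $(t,x)\in G_j$ by \eqref{eq:decreasing}. This is (S1).

For (S2), choose $z\in U_j\cap B_t$ with $z\succ_t y$, and then $x\in B_t$ with $z\succ_t x\succ_t y$. Let $k$ be given by Step~2. Then $(t,y)\in G_k\setminus\overline{G_i}$ and $(t,x)\in G_j\setminus\overline{G_k}$, so $t\in W_{ik}\cap W_{kj}$.

\textbf{Step 4.} \emph{Representation.}

Let $u$ be given by Proposition~\ref{proposition:scale}. By \eqref{eq:decreasing}, $x\succsim_t y$ implies $u(t,x)\geq u(t,y)$. If $x\succ_t y$, choose $w$ with $x\succ_t w\succ_t y$. Step~2 gives an index $i$ for the pair $w\succ_t y$ and an index $j$ for the pair $x\succ_t w$. Then $(t,w)\in G_j\setminus\overline{G_i}$, so $t\in W_{ij}$. Also $(t,y)\in G_i$ and $(t,x)\notin\overline{G_j}$. Hence $u(t,x)>u(t,y)$.
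\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:universal}]
Distance functions are $1$-Lipschitz, and they determine closed sets. Evaluating them on a countable dense subset of $X\times X$ therefore embeds $\mathcal{P}$ in $\R^{\N}$, so $\mathcal{P}$ is metrizable. The Lipschitz bound also makes $({\succsim},x,y)\mapsto\dist((x,y),\succsim)$ jointly continuous. Its zero set $\{({\succsim},x,y)\mid x\succsim y\}$ is thus closed. In particular, $E=\{({\succsim},x)\mid x\succsim x\}$ is closed in $\mathcal{P}\times X$.

Let $x\in B(\succsim)$ and $\varepsilon>0$. Every $\succsim'$ in some neighborhood of $\succsim$ satisfies $\dist((x,x),\succsim')<\varepsilon$, and then $B(\succsim')$ contains a point within $\varepsilon$ of $x$. So $B$ is lower hemicontinuous. Theorem~\ref{theorem:variable} with $T=\mathcal{P}$ gives the required function on $E$, and the Tietze theorem extends it to $\mathcal{P}\times X$.
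\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:convergence}]
Let $X$ be the underlying space. Since $X$ is metrizable and $v$ is continuous, $v_n\to v$ uniformly on compact sets if and only if
\begin{equation}
\label{eq:continuous_convergence}
v_{n_k}(x_k)\to v(x)\qquad\text{whenever }n_k\to\infty\text{ and }x_k\to x.
\end{equation}
If utility functions satisfy \eqref{eq:continuous_convergence}, then (C1) follows by passing to the limit.

Conversely, assume (C1). Let $T:=\N\cup\{\infty\}$ be the one-point compactification of $\N$, and put ${\succsim_\infty}:={\succsim}$. The family $(\succsim_t)_{t\in T}$ is closed, so Theorem~\ref{theorem:main} gives a jointly continuous representation $u:T\times X\to[0,1]$.

The set $I:=u(\{\infty\}\times X)$ is an interval, and $v=g\circ u(\infty,\cdot)$ for a strictly increasing $g:I\to\R$. The range of $g$ is the interval $v(X)$, so $g$ is continuous. Write $I$ as an increasing union of nonempty compact intervals $K_n$, and let $\pi_n:\R\to K_n$ be the nearest-point map. Define
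\[
v_n(x):=g\big(\pi_n(u(n,x))\big)+\frac{u(n,x)}{n}.
\]
This is a continuous and strictly increasing transformation of $u(n,\cdot)$, hence a continuous utility function for $\succsim_n$.

Let $n_k\to\infty$ and $x_k\to x$, and put $c:=u(\infty,x)$. For large $k$ we have $c\in K_{n_k}$, and so
\[
|\pi_{n_k}(u(n_k,x_k))-c|\leq|u(n_k,x_k)-c|\longrightarrow0.
\]
Thus $v_{n_k}(x_k)\to g(c)=v(x)$, which is \eqref{eq:continuous_convergence}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:no_universal}]
Suppose such an assignment exists. Fix a compatible metric $d$, distinct points $a,b\in X$, and a base $\{O_n\mid n\in\N\}$ of nonempty open sets. For a continuous $v:X\to\R$, let $\succsim_v$ be the complete preorder with utility function $v$, and put
\[
\varphi(v):=U(\succsim_v,a)-U(\succsim_v,b).
\]
Let $v_0:=d(\cdot,b)$ and $c:=\varphi(v_0)>0$. We construct continuous functions $v_n$ and points $p_n\in O_n$ such that $\varphi(v_n)>c/2$ and $v_n$ vanishes at $p_1,\ldots,p_n$.

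Given $v_{n-1}$, choose a sequence $(y_k)$ in $O_n$ with no cluster point in $X$, and put
\[
h_k:=v_{n-1}\cdot\min\{1,k\,d(\cdot,y_k)\}.
\]
Every point has a neighborhood on which $h_k=v_{n-1}$ for all large $k$. Hence the preorders $\succsim_{h_k}$ satisfy (C1) and (C2) with limit $\succsim_{v_{n-1}}$, and so $\varphi(h_k)\to\varphi(v_{n-1})>c/2$. Choose $k$ with $\varphi(h_k)>c/2$, and set $v_n:=h_k$ and $p_n:=y_k$. The function $v_n$ vanishes at $p_n$ and wherever $v_{n-1}$ does.

The set $\{p_n\mid n\in\N\}$ is dense. Given $x,x'\in X$, let $x_n$ and $x'_n$ be points of $\{p_1,\ldots,p_n\}$ nearest to $x$ and $x'$. Then $x_n\to x$, $x'_n\to x'$, and $v_n(x_n)=0=v_n(x'_n)$. So the preorders $\succsim_{v_n}$ satisfy (C2) with total indifference as the limit, and (C1) holds trivially for that limit. Any utility function for total indifference is constant. Therefore $\varphi(v_n)\to0$, which contradicts $\varphi(v_n)>c/2$.
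\end{proof}

\end{document}
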